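# Reconstruction for Sums of Powers near the Uniqueness Threshold

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the problem of recovering $f=\sum_{i=1}^r\alpha_if_i^d$ from black-box access, where the $n$-variate polynomials $f_i$ come from a class with a deterministic non-adaptive reconstruction algorithm. Kaplan, Shpilka and Tal solve this problem with polynomial overhead when $d>(r+1)^4\Delta$, and with overhead $n^{O(r)}$ when $d>(r+1)^4r\delta$. Here $\Delta$ and $\delta$ bound the total and individual degrees of the $f_i$.

We prove that $d\ge Cr^2\log r$ suffices, for an absolute constant $C$. The algorithm is deterministic, non-adaptive and worst-case, and its overhead is polynomial in all parameters. The threshold does not depend on the degrees of the $f_i$. Over finite fields of large characteristic it is optimal up to a factor $O(\log r)$, because the representation need not be unique when $d=r^2+r-2$.

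## 1 Introduction

Let $\mathcal C$ be a class of $n$-variate polynomials over a field $\mathbb F$, and suppose that we can evaluate

$$f=\sum_{i=1}^{r'}\alpha_if_i^d,\qquad r'\le r,\quad f_i\in\mathcal C. \tag{1}$$

We assume throughout that (1) is *minimal*: all $\alpha_i$ and $f_i$ are nonzero, and no two $f_i$ are proportional. The goal is to find the summands.

In zero or large characteristic, $f$ determines its summands once $d$ is at least about $4r^2$, whatever the degrees of the $f_i$ [Gre75, VW03]. The reconstruction algorithms of Kaplan, Shpilka and Tal [KST26] need a much larger exponent, which also grows with the inner degree. We close this gap up to a logarithmic factor.

### 1.1 Our results

A *reconstruction set* for $\mathcal C$ is a set of points together with an algorithm that recovers any member of $\mathcal C$, as a circuit of that class, from its values on those points.

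**Theorem 1.1 (Lifting theorem).** *There is an absolute constant $C$ such that the following holds. Let $r\ge2$ and*

$$d\ge Cr^2\log r.$$

*Let $\mathbb F$ be $\mathbb Q$ or a finite field of characteristic $p>3d\Delta$. Let $\mathcal C$ be a class of polynomials of degree at most $\Delta$ that is closed under scalar multiplication. Suppose that we are given a reconstruction set for $\mathcal C$ of size $\sigma$, whose algorithm runs in time $T_{\mathcal C}$.*

*Then a deterministic non-adaptive algorithm recovers the representation (1), up to permuting the summands and rescaling the $f_i$, in time $\mathrm{poly}(n,r,d,\Delta,\sigma,T_{\mathcal C})$.*

The table compares this with the two reconstruction parts of the main theorem of [KST26].

| | Exponent | Overhead | Further hypotheses on $\mathcal C$ |
|---|---|---|---|
| [KST26, Thm. 1.1(ii)] | $d>(r+1)^4\Delta$ | polynomial | none |
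| [KST26, Thm. 1.1(iii)] | $d>(r+1)^4r\delta$ | $n^{O(r)}$ | hitting set for $\Sigma^2\Pi^2\mathcal C$, closure under substitutions |
| Theorem 1.1 | $d\ge Cr^2\log r$ | polynomial | none |

Proposition 3.1 shows that no threshold below $r^2+r-1$ can work in Theorem 1.1. The best possible statement would therefore have threshold $O(r^2)$. We do not prove that statement; the extra logarithm arises in Lemma 2.8.

Our constant $C$ is large, so the explicit thresholds of [KST26] are better when both $r$ and the inner degree are small. Their part (iii) also covers the characteristics $2r^2\delta d<p\le3d\Delta$, which we do not.

#### 1.1.1 Applications of the lifting theorem

**Corollary 1.2.** *Let $r,d,\mathbb F$ be as in Theorem 1.1. The summands of (1) can be recovered deterministically in the following times.*

1. *$\mathrm{poly}(n,r,d,\Delta,s)$, if the $f_i$ are $s$-sparse.*
2. *$\mathrm{poly}(r,d)\,(n\delta w)^{O(\log(n\delta w))}$, if the $f_i$ are width-$w$ roABPs of individual degree $\delta$ in given, possibly different, variable orders.*
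3. *$\mathrm{poly}(n,r,d,\delta)$, if the $f_i$ are preprocessed read-once formulas of individual degree $\delta$.*

Below the threshold, a sum of powers of $s$-sparse polynomials has at most $rs^{Cr^2\log r}$ monomials and can be interpolated [KS01]. For constant $r$ we thus obtain polynomial-time reconstruction, non-proper for small $d$, for every $d$ and every inner degree. The corresponding statement in [KST26] also requires constant individual degree.

### 1.2 Related work

**Worst-case reconstruction.** The closest work is [KST26], which extends an earlier manuscript of Shpilka and Tal [ST26]. We take two ideas from it. The first is to look for the summands among the solutions of differential operators that annihilate the input. The second is the reduction to one variable by lines through an anchor point. Their univariate algorithm rests on the uniqueness of an order-$r$ annihilator, which is not available in our range. García-Marco, Koiran and Pecatte [GKP17] used annihilators earlier to reconstruct sums of affine powers.

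**Shifted derivatives.** Kayal [Kay12] introduced spaces of shifted derivatives to prove lower bounds, and Kayal, Koiran, Pecatte and Saha [KKPS15] applied them to univariate sums of powers. Garg, Kayal and Saha [GKS20] learn non-degenerate sums of powers by decomposing related spaces into direct sums. We also look for such a decomposition, but in the worst case it is only approximately visible.

**Independence of powers.** The Wronskian argument in Section 2.1 is classical [Gre75, NS79, VW03]. The example showing that a quadratic threshold is necessary is due to Molluzzo; see Reznick [Rez01, Example 12].

### 1.3 Proof overview

The main task is univariate. Apply to the input all differential operators of order $O(r)$ whose coefficients have degree at most $m$. We call $m$ the *level*. The resulting space has small codimension in the corresponding space generated by all the summands. Its dimension therefore tells us approximately how the summands group into independent *clusters* at each level.

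**Finding most clusters.** We choose a long range of levels on which the number of clusters is almost constant. There, the common solutions of the annihilators form a space only slightly larger than the span of the cluster sums. A non-commutative rank computation selects a subspace that contains most cluster sums and generates few other shifted derivatives. A joint eigenvector computation, in the style of Jennrich's algorithm for tensors, then finds most cluster sums.

**Removing the errors.** The resulting list may contain a few wrong entries, which we cannot recognize. We decompose the entries recursively and subtract equally many terms from each of a large number of them. The correct subtractions outnumber the wrong ones, so the number of terms falls. This use of approximate progress resembles greedy sparse recovery [NT09].

### 1.4 Notation and conventions

Logarithms are in base 2, $\partial=d/dx$, and $\mathbb F[x]_{\le D}$ is the space of polynomials of degree at most $D$.

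As in [KST26], running times over a finite field may depend polynomially on $p$ and $\log|\mathbb F|$. This allows deterministic univariate factoring [Ber67]. We may pass to an extension field of polynomial size and make queries in it. Over $\mathbb Q$, running times depend polynomially on the bit sizes of the hidden representation and the reconstruction set. We suppress these factors.

### 1.5 Organization

Section 2 gives the univariate algorithm. Section 3 proves Theorem 1.1 and Corollary 1.2, and shows the limits of their hypotheses.

## 2 Reconstruction of Univariate Sums of Powers

In this section a *term* is a polynomial $\alpha f^d$, where $\alpha\ne0$ and the *base* $f\in\mathbb F[x]$ is monic of degree at most $\Delta$. A *representation* is a sum of terms with distinct bases. Its *size* is the number of terms.

**Theorem 2.1 (Univariate reconstruction).** *Let $r,d,\Delta,\mathbb F$ be as in Theorem 1.1. A polynomial $F\in\mathbb F[x]$ has at most one representation of size at most $r$. If one exists, it can be computed deterministically from the coefficients of $F$ in time $\mathrm{poly}(r,d,\Delta)$.*

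Most of the work goes into the following statement. Put

$$\Lambda=\lceil\log(4r)\rceil,\qquad \tau(s)=2+\log\frac{\Lambda}{\log s}.$$

**Proposition 2.2 (Splitting).** *Suppose in addition that $\mathbb F$ is finite. There is a deterministic polynomial-time procedure SPLIT with the following property. If $F$ has a representation of size between $2$ and $r$, then SPLIT outputs $s$ polynomials of degree at most $d\Delta$, where $2\le s\le2r$. All but at most $s/(12\tau(s))$ of them are sums of pairwise disjoint nonempty sets of terms of $F$.*

### 2.1 Wronskians and uniqueness

**Fact 2.3.** *Suppose that $\mathbb F$ has characteristic zero or greater than $D$. Let $Y_1,\dots,Y_s\in(\mathbb F[x]_{\le D})^N$ be linearly independent over $\mathbb F$, and let $0\ne w\in\mathbb F(x)$. The matrix whose $i$-th column stacks the vectors $\partial^b(wY_i)$, for $0\le b<s$, has rank $s$ over $\mathbb F(x)$.*

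*Proof.* The factor $w$ acts by invertible row operations, so take $w=1$. The case $N=1$ is the usual Wronskian criterion; see [KST26, Appendix A]. In general, use constant column operations to arrange that, for each $j$, the vectors whose first nonzero coordinate is the $j$-th have independent $j$-th coordinates. The matrix is then block triangular, and the case $N=1$ applies to each diagonal block. ∎

**Lemma 2.4.** *Let $F=\sum_{i=1}^s\alpha_if_i^d$ be a sum of linearly independent terms, with $s\ge2$ and $d\ge4s^2$. Put*

$$g_0=\gcd(f_1,\dots,f_s),\qquad \tilde f_i=f_i/g_0,\qquad h=\max_i\deg\tilde f_i\ge1.$$

*Let $g$ be the monic polynomial of largest degree with $g^d\mid F$, and let $q=g/g_0$. Then $\deg q\le h$ and*

$$dh/2\le\deg(F/g^d)\le dh.$$

*Proof.* Let $\tilde F=F/g_0^d$. It has degree at most $dh$ and is divisible by $q^d$, which gives both upper bounds.

The Wronskian of the $\tilde f_i^d$ equals $W\prod_i\tilde f_i^{\,d-s+1}$ for a nonzero polynomial $W$. Replace its $i$-th column by the derivatives of $\tilde F$, and divide every other column $j$ by $\tilde f_j^{\,d-s+1}$. The determinant becomes $\alpha_iW\tilde f_i^{\,d-s+1}$, and the entries of the other columns are polynomials of degree at most $(s-1)h$.

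At a root $z$ of $q$ of multiplicity $e$, choose $i$ with $\tilde f_i(z)\ne0$. This shows that $W$ vanishes at $z$ to order at least $de-s+1\ge de/2$. Choosing instead $i$ with $\deg\tilde f_i=h$ bounds $\deg W$ from above. Together,

$$\tfrac12d\deg q\le\deg W\le\deg\tilde F-dh+s(s-1)h.$$

Therefore $dh-\deg(F/g^d)=(dh-\deg\tilde F)+d\deg q\le2s(s-1)h\le dh/2$. ∎

**Corollary 2.5.** *Any set of at most $5r$ terms with distinct bases is linearly independent.*

*Proof.* We may assume $d\ge100r^2$. A minimal dependency writes one term $F$ as a sum of at least two independent terms. Then $F/g^d$ is constant, contradicting Lemma 2.4. ∎

### 2.2 Spaces of shifted derivatives

In Sections 2.2–2.6, $\mathbb F$ is finite and $F=\sum_{i=1}^{r'}\alpha_if_i^d$ is a representation with $2\le r'\le r$. In the notation of Lemma 2.4, set

$$\Phi=F/g^d,\qquad\phi_i=\alpha_i(\tilde f_i/q)^d,\qquad R=\lceil2\deg\Phi/d\rceil,\qquad E=12r^2R.$$

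Thus $\Phi=\sum_i\phi_i$ and $h\le R\le2h$. We can compute $g,\Phi,R,E$ by factoring $F$.

For a set $S$ of indices, let $\Phi_S=\sum_{i\in S}\phi_i$ and $V_S=\operatorname{span}\{\phi_i:i\in S\}$. Let $V$ be the span of all the $\phi_i$. These spaces lie in

$$\mathcal P=g^{-d}\,\mathbb F[x]_{\le d\Delta}.$$

Let $\mathcal D_{k,m}$ be the space of operators $\sum_{b=0}^kc_b(x)\partial^b$ with $\deg c_b\le m$. For a subspace $X\subseteq\mathcal P$, define

$$T_{k,m}(X)=\operatorname{span}\{LG:L\in\mathcal D_{k,m},\ G\in X\},$$

$$\operatorname{rk}_{k,m}(X)=\dim T_{k,m}(X)-\dim T_{k,m-1}(X),$$

with $T_{k,-1}=0$. We use the same notation for a single element $G$ in place of its span.

If $k\le3r$ and $m\le d\Delta$, then $T_{k,m}(\mathcal P)\subseteq g^{-d-k}\mathbb F[x]_{\le3d\Delta}$, so Fact 2.3 applies to its elements. A point $a\in\mathbb F$ is *generic* if it avoids the roots of $g$ and of the other nonzero polynomials under discussion. These always have polynomially bounded degree. After a field extension, we assume that $|\mathbb F|$ exceeds a sufficiently large polynomial in $rd\Delta$. By Corollary 2.5, this does not change the representation of $F$.

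For any $a\in\mathbb F$, the rank $\operatorname{rk}_{k,m}(X)$ is the dimension of

$$Q^a_{k,m}(X)=T_{k,m}(X)\big/(x-a)T_{k,m-1}(X).$$

An inclusion $X\subseteq X'$ induces a linear map between these quotients. We use two elementary properties.

**(R1)** In the quotient, $[c\,\partial^bG]=c(a)[\partial^bG]$ for $c\in\mathbb F[x]_{\le m}$. Hence the classes $[\partial^bG]$ span it. It follows that the rank is non-increasing in $m$ and subadditive in $X$.

**(R2)** If $g(a)\ne0$, evaluation at $a$ is a linear functional on the quotient. In particular, $1\le\operatorname{rk}_{k,m}(G)\le k+1$ for $G\ne0$. Suppose that this rank is $1$ and that $\partial^bG(a)\ne0$ for some $b\le k$. Then evaluation is an isomorphism $Q^a_{k,m}(G)\to\mathbb F$. So there is a class $v_G$ with

$$[y]=y(a)\,v_G\qquad\text{for all }y\in T_{k,m}(G).$$

We also write $v_G$ for the images of this class in larger quotients.

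The next lemma says that a sum generates almost as much as all its terms together.

**Lemma 2.6.** *For every nonempty $S$ and every $m\ge0$, the space $T_{r,m}(\Phi_S)$ has codimension at most $E/2$ in $T_{3r,m}(V_S)$.*

*Consequently, let $X,X'\subseteq V_S$ both contain $\Phi_S$, let $r\le k,k'\le3r$, and let $J$ be a finite interval of levels. Then*

$$\Big|\sum_{j\in J}\operatorname{rk}_{k,j}(X)-\sum_{j\in J}\operatorname{rk}_{k',j}(X')\Big|\le E. \tag{2}$$

*Proof.* Since $\deg\tilde f_i,\deg q\le R$, the space $T_{3r,m}(\phi_i)$ lies in

$$K_i=\tilde f_i^{\,d-3r}q^{-d-3r}\,\mathbb F[x]_{\le m+6rR}.$$

The Wronskian of the $\phi_i$ is nonzero, so $L\mapsto(L\phi_i)_{i\in S}$ is injective on $\mathcal D_{|S|-1,m}$. Its image has dimension $|S|(m+1)$, and hence codimension $6rR|S|\le E/2$ in $\bigoplus_{i\in S}K_i$. Adding the coordinates proves the first claim.

Each sum in (2) telescopes to a difference of two dimensions. By the first claim, corresponding dimensions differ by at most $E/2$. ∎

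**Lemma 2.7.** *Let $\Psi\in\mathcal P$, and let $G_1,\dots,G_s\in\mathcal P$ be linearly independent, with $s\le k+1$. If every $L\in\mathcal D_{k,m}$ that annihilates $\Psi$ annihilates all the $G_i$, then $s\le\operatorname{rk}_{k,m}(\Psi)$.*

*Proof.* The rules $L\Psi\mapsto(LG_i)(a)$ define linear functionals on $Q^a_{k,m}(\Psi)$. For generic $a$ they are independent, by Fact 2.3. ∎

### 2.3 Choosing the level

Let $\rho(j)=\operatorname{rk}_{2r,j}(\Phi)$. For $1\le i<\Lambda$, put

$$\tau_i=3+\lceil\log(\Lambda/i)\rceil,\qquad\eta_i=\frac1{3000\,\tau_i}.$$

A *candidate* is a number $\nu=2^i(1+l\eta_i)$, where $l$ is an integer with $0\le l<1/\eta_i$. To it we attach

$$\theta=\eta_i\nu,\qquad t=\lceil E/\theta\rceil.$$

A *plateau* consists of a candidate and a level $m\ge t$ such that

$$\nu\le\rho(j)\le\nu+\theta\qquad\text{for all }m-t<j\le m+t.$$

**Lemma 2.8.** *If $C$ is large enough, a plateau exists. Every plateau satisfies $m\ge2R$ and $m+t\le d\Delta$. In particular, one can be found in polynomial time.*

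*Proof.* The polynomials $\tilde f_i^d$ have no common factor, and their largest degree is $dh$. So $\sum_i\tilde f_i^d\,\mathbb F[x]_{\le j}=\mathbb F[x]_{\le j+dh}$ for large $j$. Lemma 2.6 then gives $\dim T_{2r,j}(\Phi)\ge j+1+dh-E$. Since $\rho(0)-1\le2r\le E$, we get

$$\sum_{j\ge1}(\rho(j)-1)\ge dR/2-2E.$$

Suppose that there is no plateau. The intervals $[\nu,\nu+\theta]$ cover all values of $\rho$ other than $1$. Since $\rho$ is monotone, it lies in a given interval at fewer than $2t$ positive levels. These levels contribute at most $2t\cdot2\nu\le8E/\eta_i$ to the sum. Hence

$$dR/2-2E\le8E\sum_{i=1}^{\Lambda-1}\eta_i^{-2}=O(E\Lambda),$$

where we used $\sum_{i<\Lambda}\log^2(\Lambda/i)=O(\Lambda)$. As $E=12r^2R$, this contradicts $d\ge Cr^2\log r$.

On a plateau, $\theta\le\nu\le2r+1$, so $m\ge t\ge E/(2r+1)\ge2R$. Finally, $T_{2r,j}(\Phi)\subseteq\mathbb F[x]_{\le j+\deg\Phi}$ gives $\sum_j(\rho(j)-1)\le\deg\Phi\le d\Delta$. Since $\rho(m+t)\ge2$, we have $m+t\le d\Delta$. ∎

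Fix a plateau. From now on, $T$, $\operatorname{rk}$ and $Q^a$ without subscripts refer to order $2r$ and level $m$. Let $J^-=(m-t,m]$ and $J^+=(m,m+t]$. By (2) and $E/t\le\theta$, we have:

**(P)** If $\Phi\in X\subseteq V$ and $r\le k\le3r$, then the averages of $\operatorname{rk}_{k,j}(X)$ over $j\in J^-$ and over $j\in J^+$ both lie in $[\nu-\theta,\nu+2\theta]$. By monotonicity, so does $\operatorname{rk}_{k,m}(X)$.

### 2.4 Clusters

**Lemma 2.9.** *There is a partition of $\{1,\dots,r'\}$ into $u\ge\nu-\theta$ parts $c$, called clusters, such that $T(V)=\bigoplus_cT(V_c)$.*

*Proof.* Let $\mathcal R$ be the space of tuples $y=(y_i)$ with $y_i\in T(\phi_i)$ and $\sum_iy_i=0$. Let

$$\mathcal A=\Big\{\beta\in\mathbb F^{r'}:\sum_i\beta_iy_i=0\text{ for all }y\in\mathcal R\Big\}.$$

If $\beta\in\mathcal A$ and $y\in\mathcal R$, then $(\beta_iy_i)\in\mathcal R$. So $\mathcal A$ is closed under coordinatewise products, and it contains the all-ones vector. It is therefore spanned by the indicator vectors of a partition into $u=\dim\mathcal A$ parts. The sum of the $T(V_c)$ is direct because these indicators lie in $\mathcal A$.

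It remains to bound $u$. The function $\phi_i$ is annihilated by

$$L_i=\tilde f_iq\,\partial-d(\tilde f_i'q-\tilde f_iq').$$

The operators $\partial^bL_i$ have leading coefficient $\tilde f_iq$, and all their coefficients have degree at most $2R\le m$. Applying (R1) at a generic $a$ gives $\operatorname{rk}_{3r,m}(\phi_i)=1$. Hence the $r'$ classes $v_{\phi_i}$ span $Q^a_{3r,m}(V)$.

For $y\in\mathcal R$ and $b<r$, differentiating $\sum_iy_i=0$ gives the relation

$$\sum_i(\partial^by_i)(a)\,v_{\phi_i}=0.$$

Write a basis of $\mathcal R$ as the rows of a matrix. By the definition of $\mathcal A$, its columns span a space of dimension $r'-u$ over $\mathbb F$. By Fact 2.3, the displayed relations therefore have rank at least $r'-u$ for generic $a$. So $\operatorname{rk}_{3r,m}(V)\le u$, and (P) finishes the proof. ∎

Let $U_0$ be the span of the cluster sums $\Phi_c$. The algorithm does not know $U_0$, but it can compute

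$$U=\{G\in\mathcal P:LG=0\text{ for every }L\in\mathcal D_{2r,m}\text{ with }L\Phi=0\}.$$

**Lemma 2.10.** *We have $U_0\subseteq U$ and $\dim U\le\nu+\theta\le2r$. Moreover, $\operatorname{rk}(\Phi_c)=1$ for all but at most $3\theta$ clusters.*

*Proof.* If $L\Phi=0$, then directness gives $L\Phi_c=0$ for every $c$. So $U_0\subseteq U$.

Next, $\rho(m)\le\nu+\theta\le2(\nu-\theta)\le2u\le2r$. Lemma 2.7 gives $\min(\dim U,2r+1)\le\rho(m)$, so $\dim U\le\rho(m)$.

Finally, directness and (P) give $\sum_c\operatorname{rk}(\Phi_c)=\operatorname{rk}(U_0)\le\nu+2\theta\le u+3\theta$. ∎

### 2.5 Selecting a subspace

Although $\dim U/U_0\le2\theta$, the space $T(U)$ may be far larger than $T(U_0)$. We control this with the following result.

**Theorem 2.11 (Ivanyos, Qiao and Subrahmanyam [IQS18]).** *Let $B_1,\dots,B_M$ be $N\times N$ matrices over a field whose size exceeds a fixed polynomial in $N$. A subspace $\mathcal X\subseteq\mathbb F^N$ maximizing $\dim\mathcal X-\dim\sum_jB_j\mathcal X$ can be found deterministically with $\mathrm{poly}(M,N)$ field operations.*

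Padding with zeros extends this to rectangular matrices. Apply it to the maps

$$U^t\to T(U)/T(\Phi),\qquad(G_1,\dots,G_t)\mapsto LG_j,$$

where $1\le j\le t$ and $L$ runs over a basis of $\mathcal D_{2r,m}$. If $X$ is the sum of the $t$ projections of $\mathcal X$, then $X^t$ contains $\mathcal X$ and has the same total image. We thus obtain a subspace $X\subseteq U$ that maximizes

$$t\dim X-\dim\big(T(X)+T(\Phi)\big). \tag{3}$$

A maximizer necessarily contains $\Phi$. Put $Z=X+U_0$.

**Lemma 2.12.** *We have $\dim T(Z)/T(U_0)\le2\theta t$. All but at most $2\theta$ cluster sums lie in $X$.*

*Proof.* Comparing $X$ with $X\cap U_0$ in (3) gives

$$\dim T(Z)/T(U_0)\le\dim T(X)/T(X\cap U_0)\le t\dim X/(X\cap U_0)\le2\theta t.$$

Let $e=\dim U_0/(X\cap U_0)$. Comparing $X$ with $Z$ gives

$$te\le\dim T(Z)/T(X)\le\dim T(U_0)/T(\Phi)\le E,$$

so $e\le\theta$.

Let $B$ be the set of clusters with $\Phi_c\notin X$. For $c\in B$, comparing $X$ with $X+\mathbb F\Phi_c$ shows that $T(\Phi_c)$ has dimension at least $t$ modulo $T(X)$. Since $|\mathbb F|>rt$, some linear map $\lambda:T(Z)\to\mathbb F^t$ vanishes on $T(X)$ and is surjective on $T(\Phi_c)$ for every $c\in B$. The map

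$$T(U_0)=\bigoplus_cT(\Phi_c)\to(\mathbb F^t)^B,\qquad(y_c)_c\mapsto(\lambda y_c)_{c\in B},$$

is then surjective. So the image of $T(\Phi)$ has dimension at least $t|B|-E$.

On the other hand, the image of $L\Phi$ is $(\lambda L\Phi_c)_{c\in B}$. It depends linearly on the map $G\mapsto\lambda LG$ from $U_0/(X\cap U_0)$ to $\mathbb F^t$, and such maps form a space of dimension $te$. Hence $t|B|-E\le te$, which gives $|B|\le2\theta$. ∎

**Lemma 2.13.** *For all but fewer than $t$ points $a\in\mathbb F$, the map $Q^a(U_0)\to Q^a(Z)$ has kernel of dimension at most $7\theta$.*

*Proof.* By monotonicity, Lemma 2.12 and (P),

$$t\operatorname{rk}(Z)\ge\dim T_{2r,m+t}(Z)-\dim T(Z)\ge\dim T_{2r,m+t}(U_0)-\dim T(U_0)-2\theta t\ge(\nu-3\theta)t.$$

Take any $t$ distinct points $a_1,\dots,a_t$. Since $t\le m$, Lagrange interpolation and (R1) show that $T(Z)\to\bigoplus_jQ^{a_j}(Z)$ is surjective. So the direct sum of the cokernels at these points is a quotient of $T(Z)/T(U_0)$, and has dimension at most $2\theta t$.

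It follows that fewer than $t$ points have a cokernel of dimension greater than $2\theta$. At every other point the map has rank at least $\nu-5\theta$, while its domain has dimension at most $\nu+2\theta$. ∎

### 2.6 Recovering most cluster sums

Call a cluster *good* if $\Phi_c\in X$ and $\operatorname{rk}(\Phi_c)=1$. By Lemmas 2.9, 2.10 and 2.12, there are at least $\nu-6\theta$ good clusters. We first find most of their sums up to scalars.

Call a point $a$ *admissible* if $g(a)\ne0$ and the map $G\mapsto(\partial^bG(a))_{0\le b\le2r}$ is injective on $X$. Fix a left inverse $\pi:\mathbb F^{2r+1}\to X$ of this map. For each $\ell$ in a basis of the dual of $Q^a(X)$, define

$$A_\ell:X\to X,\qquad A_\ell G=\pi\big((\ell[\partial^bG])_{0\le b\le2r}\big).$$

If $G\in X$ has rank $1$, then (R2) gives $A_\ell G=\ell(v_G)\,G$. So $G$ is a joint eigenvector of the $A_\ell$, and its eigenvalues determine $v_G$.

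We compute the joint eigenspaces over $\mathbb F$ by intersecting with the eigenspaces of one operator at a time. At every stage the nonzero intersections form a direct sum, so there are at most $\dim X$ of them. Let $\mathcal G_a$ contain one generator of each one-dimensional joint eigenspace whose generator has rank $1$.

Run over the admissible points in a fixed set of $4rd\Delta$ field elements, and let $\mathcal G$ be a largest list $\mathcal G_a$. Let $I$ be the set of good clusters $c$ for which $\mathcal G$ contains a multiple of $\Phi_c$. Call the other members of $\mathcal G$ *spurious*.

**Lemma 2.14.** *At most $7\theta$ members of $\mathcal G$ are spurious, and $|I|\ge\nu-34\theta$.*

*Proof.* The polynomial $g$ and the Wronskian of a basis of $g^dX$ have at most $\Delta+2rd\Delta$ roots in total. So some point that we try is admissible and satisfies the bound of Lemma 2.13.

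At that point, the classes $v_{\Phi_c}$ of the good clusters are independent in $Q^a(U_0)$. They therefore span at least $\nu-13\theta$ dimensions in $Q^a(Z)$, and hence also in $Q^a(X)$. So the good cluster sums occupy at least $\nu-13\theta$ distinct joint eigenspaces. Since $\dim X\le\nu+\theta$, at least

$$2(\nu-13\theta)-(\nu+\theta)=\nu-27\theta$$

of these eigenspaces are one-dimensional. Thus $|\mathcal G|\ge\nu-27\theta$.

At the point actually chosen, each good sum lies in a joint eigenspace, and that eigenspace is not spanned by a spurious member. So the good sums and the spurious members together are linearly independent. The number of spurious members is therefore at most $(\nu+\theta)-(\nu-6\theta)=7\theta$. ∎

Next we determine the scalars, using operators of order only $r$. For $G\in\mathcal G$, consider the vector space of pairs

$$(L,y)\in\mathcal D_{r,m}\times T_{r,m}(G)\quad\text{with}\quad L\Phi-y\in\sum_{G'\in\mathcal G\setminus\{G\}}T_{r,m}(G'). \tag{4}$$

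If exactly one $\gamma\in\mathbb F$ satisfies $y=\gamma LG$ for all these pairs, we call it the *coefficient* of $G$. It can be found by linear algebra.

**Lemma 2.15.** *For all but at most $87\theta$ clusters $c\in I$, the corresponding $G\in\mathcal G$ has a coefficient $\gamma$, and $\gamma G=\Phi_c$.*

*Proof.* Let $\Psi$ be the sum, and $U_1$ the span, of the $\Phi_c$ with $c\notin I$. Each cluster in $I$ has rank at least $1$ at every level. By directness and (P), the average of $\operatorname{rk}_{2r,j}(U_1)$ over $J^-$ is therefore at most $\nu+2\theta-|I|\le36\theta$. Monotonicity and (2) give

$$\operatorname{rk}(U_1)\le36\theta,\qquad\operatorname{rk}_{r,m}(\Psi)\le37\theta.$$

Let $Y\subseteq Z$ be spanned by $U_1$ and the spurious members of $\mathcal G$. Then $\operatorname{rk}(Y)\le43\theta$. We exclude two sets of clusters.

Let $S_1$ consist of those $c\in I$ for which

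$$T_{r,m}(\Phi_c)\cap\Big(T_{r,m}(Y)+\sum_{c'\in I\setminus\{c\}}T_{r,m}(\Phi_{c'})\Big)\ne0.$$

Since $|\mathbb F|>r$, a suitable combination of the witnessing relations gives nonzero $y_c\in T_{r,m}(\Phi_c)$, for $c\in S_1$, with $\sum_cy_c\in T_{r,m}(Y)$. The $y_c$ are independent by directness.

Take a generic $a$ that satisfies the bound of Lemma 2.13. Differentiating $b<|S_1|\le r$ times shows that $\sum_c(\partial^by_c)(a)\,v_{\Phi_c}$ lies in the image of $Q^a(Y)$ in $Q^a(Z)$. The Wronskian of the $y_c$ is nonzero at $a$, so each $v_{\Phi_c}$ with $c\in S_1$ lies in that image. Hence $|S_1|-7\theta\le43\theta$, that is, $|S_1|\le50\theta$.

Let $S_2$ consist of those $c\in I$ for which every $L\in\mathcal D_{r,m}$ that annihilates $\Psi$ also annihilates $\Phi_c$. Lemma 2.7 gives $|S_2|\le37\theta$.

Now let $c\in I\setminus(S_1\cup S_2)$, and write $\Phi_c=\gamma G$. For any pair in (4), the element $L\Phi_c-y$ lies in the intersection that defines $S_1$. So $y=\gamma LG$. Since $c\notin S_2$, some $L$ has $L\Psi=0$ and $L\Phi_c\ne0$. The pair $(L,L\Phi_c)$ satisfies (4) and rules out every other scalar. ∎

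**Algorithm 1: SPLIT$(F)$**

1. Compute $g,\Phi,R,E$, and find a plateau with $m+t\le d\Delta$.
2. Compute $U$ and a maximizer $X$ of (3).
3. Compute $\mathcal G$.
4. For each $G\in\mathcal G$ that has a coefficient $\gamma$, output $\gamma g^dG$.

The procedure fails if a step cannot be carried out or if the number of outputs is outside $[2,2r]$. It runs in polynomial time on every input of degree at most $d\Delta$.

*Proof of Proposition 2.2.* The number $s$ of outputs is at most $\dim U\le\nu+\theta\le2r$. By Lemmas 2.14 and 2.15, at least $\nu-121\theta$ outputs equal $g^d\Phi_c$ for distinct clusters $c$. So at most $122\theta$ outputs are wrong.

Since $\theta\le\nu/9000$, we have $s>\nu/2\ge2^{i-1}$, where $i$ is the index of the plateau's candidate. Thus $s\ge2$ and $\log s\ge i/2$, which gives $\tau(s)\le\tau_i$. Finally,

$$122\theta\le244\,\eta_is\le\frac{s}{12\tau_i}\le\frac{s}{12\tau(s)}.\qquad∎$$

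### 2.7 The univariate reconstruction algorithm

The next procedure takes a polynomial $F$ of degree at most $d\Delta$ and a size bound $b\le r$. Every call to SPLIT uses the original value of $r$.

**Algorithm 2: SOLVE$(F,b)$**

Set $H\leftarrow F$ and $b'\leftarrow b$, and start with an empty list $\mathcal L$ of terms. Repeat the following round.

1. If $H$ is zero or a single term, stop: add that term, if any, to $\mathcal L$, and combine terms with equal bases. Return $\mathcal L$ if it has at most $b$ terms, and fail otherwise.
2. Let $P_1,\dots,P_s$ be the output of SPLIT$(H)$, failing if SPLIT fails. Put $y_j=s^{2^{j-1}}$ for $j\ge0$.
3. Go through the $j$ with $y_j\le b'$ in decreasing order. For each $j$, run SOLVE$(P_l,\lfloor b'/y_j\rfloor)$ for all $l$, and *select* those $P_l$ for which it returns more than $b'/y_j^2$ terms. Stop at the first $j$ for which the number $N$ of selected polynomials is at least $s/(4\tau(s))$. Fail if there is no such $j$.
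4. Put $z=\lfloor b'/y_j^2\rfloor+1$. Take $z$ terms from the representation of each selected polynomial, subtract them from $H$, and add them to $\mathcal L$.
5. Decrease $b'$ by $\lceil zN/3\rceil$, and fail if it becomes negative.

*Proof of Theorem 2.1.* Uniqueness is Corollary 2.5. Suppose first that $\mathbb F$ is finite.

**Correctness.** Whatever SOLVE returns is a representation of its input. We show by induction on $b$ that it succeeds whenever $F$ has a representation of size at most $b$. The loop invariant is that $H$ has a representation of size at most $b'$.

Consider a round that passes Step 1. Call $P_l$ *correct* if it is one of the disjoint subsums given by Proposition 2.2. Fewer than $\sqrt s$ correct polynomials have size greater than $b'/y_0=b'/\sqrt s$. An integer smaller than $\sqrt s$ is at most $s/2$, and at most $s/24$ polynomials are wrong. So at least $s/4$ correct polynomials have size in $[1,b'/y_0]$.

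Since $y_{j+1}=y_j^2$, this range is covered by the intervals $(b'/y_j^2,\,b'/y_j]$ with $y_j\le b'$. There are at most $\tau(s)$ such intervals, so one of them contains the sizes of at least $s/(4\tau(s))$ correct polynomials. By induction these are solved and selected when that interval is reached. Hence Step 3 stops, there or earlier.

At most $s/(12\tau(s))\le N/3$ of the selected polynomials are wrong. By uniqueness, the terms taken from the correct ones are distinct terms of $H$. Step 4 therefore removes at least $2zN/3$ terms from $H$ and introduces at most $zN/3$. This preserves the invariant.

The counter decreases in every round, so the procedure eventually stops in Step 1. At that point $\mathcal L$ has at most $3b+1$ terms and sums to $F$. Since $4b+1\le5r$, Corollary 2.5 shows that combining its terms gives the required representation.

**Running time.** Let $K=\mathrm{poly}(r,d,\Delta)$ bound the non-recursive work of a round. We claim that SOLVE takes time at most $2Kb^{12}$ on every input, whether or not a representation exists. This is clear for $b=1$.

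Let $b\ge2$, and consider a round in which $j$ is the last index tried. We have $s\le y_j^2$ and $y_j\ge\sqrt2$. By induction, the recursive calls of this round cost at most

$$s\sum_{j'\ge j}2K(b'/y_{j'})^{12}\le4K(b')^{12}y_j^{-10}.$$

If the round is completed, it decreases the counter by some $\kappa\ge b'/(3y_j^2)$. Its recursive cost is then at most

$$12K\kappa b^{11}y_j^{-8}\le\tfrac34K\kappa b^{11}.$$

The decreases sum to at most $b$. At most one round fails, and its recursive calls cost at most $Kb^{12}/8$. The total is at most $\frac78Kb^{12}+(b+1)K\le2Kb^{12}$.

**The rationals.** Let $B$ bound the bit sizes of the coefficients in the representation. Call a prime $p>3d\Delta$ *lucky* if the representation reduces modulo $p$ with nonzero coefficients and distinct bases. The other primes above $3d\Delta$ divide a nonzero integer of $\mathrm{poly}(r,\Delta,B)$ bits, so there are polynomially many of them.

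For a lucky prime, SOLVE gives the reduction of

$$\Gamma(x,w)=\prod_i\big(w-f_i(x)\big),$$

a polynomial whose coefficients have polynomial bit size. Group the first primes above $3d\Delta$ into more blocks than there are unlucky primes. Make each block large enough to recover $\Gamma$ by Chinese remaindering and rational reconstruction. All these primes have polynomial magnitude.

For each block, try to reconstruct $\Gamma$, factor it in deterministic polynomial time [Kal85], and solve a linear system for the $\alpha_i$. Accept if the result is a representation of $F$ of size at most $r$. Some block contains only lucky primes and succeeds, and by Corollary 2.5 any accepted result is the right one. If $B$ is not given, try $B=2,4,8,\dots$. ∎

## 3 The Lifting Theorem

### 3.1 Reduction to the univariate case

The reduction follows the anchor method of [KST26, Section 3].

*Proof of Theorem 1.1.* Let $M$ be a polynomial curve of degree less than $\sigma$ through the reconstruction set. Put $\psi_i=f_i\circ M$ and $e=\Delta\sigma$, so that $\deg\psi_i\le e$. The reconstruction set distinguishes $f_i$ from zero and from every scalar multiple of $f_j$, for $j\ne i$. Hence the $\psi_i$ are nonzero and pairwise non-proportional.

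Fix a set $A$ of $r^2de+1$ scalars. For every $(a,b)\in A^2$, interpolate

$$F_{a,b}(x)=f\big(M(a)+x(M(b)-M(a))\big)$$

from $d\Delta+1$ queries, and apply Theorem 2.1. All queries are fixed in advance. By uniqueness, the output has at most $r'$ terms. When it has exactly $r'$, they are the restrictions of the summands of (1).

Call $(a,b)$ *useful* if the output has $r'$ terms whose values at $x=0$ are nonzero and distinct. By counting roots, some $a\in A$ makes the values $\alpha_i\psi_i(a)^d$ nonzero and distinct. For this $a$, the ratios $\psi_i(b)/\psi_i(a)$ are distinct for all but at most $r^2e$ values of $b$. For the remaining $b$, the restrictions of the $f_i$ are nonzero and pairwise non-proportional, so $(a,b)$ is useful.

Consequently, $r'$ is the largest size of an output, and useful pairs can be recognized. We can also choose an $a$ that forms a useful pair with at least $e+1$ values of $b$.

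For these pairs, label each term by its value $\alpha_i\psi_i(a)^d$ at $x=0$. The labels match the terms across different $b$. If $\chi$ is the base of the term with the $i$-th label, then

$$\chi(1)/\chi(0)=\psi_i(b)/\psi_i(a).$$

Interpolating in $b$ gives $\psi_i/\psi_i(a)$, and hence the values of $f_i$ on the reconstruction set up to a common factor. Divide these values by the first nonzero one. The results are the values of $c_if_i$ for some nonzero $c_i$ in the original field.

The algorithm for $\mathcal C$ now reconstructs $c_if_i$. Its coefficient in the output is its label divided by $(c_if_i)(M(a))^d$. All steps take the stated time. ∎

*Proof of Corollary 1.2.* Each class is closed under scalar multiplication. Reconstruction sets with the required size and running time are given in [KST26]: in Section 4 for sparse polynomials, following [KS01]; in Section 5 for roABPs with a given list of orders; and in Section 7 for preprocessed read-once formulas, following [SV14, MV18]. Apply Theorem 1.1, with $\Delta\le n\delta$ in the last two cases. ∎

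### 3.2 Limits on the parameters

**Proposition 3.1.** *In each of the following cases, some polynomial over $\mathbb F_p$ has two different representations of size at most $r$.*

1. *$r-1\le d\le r^2+r-2$, $\Delta\ge d$, $p>d$ and $p\equiv1\pmod r$.*
2. *$r\ge2$, and $p=d\Delta-1$ is an odd prime.*

*Proof.* For the first case, let $\omega$ be a primitive $r$-th root of unity. Molluzzo's construction gives

$$\sum_{j=0}^{r-1}\omega^j(1+\omega^jx^d)^d=r\sum_{\substack{0\le i\le d\\ i\equiv-1\ (\mathrm{mod}\ r)}}\binom di(x^i)^d.$$

The left side has $r$ terms with binomial bases. The right side has $\lfloor(d+1)/r\rfloor\le r$ terms with monomial bases.

For the second case, use $(x+1)^{p+1}+(x-1)^{p+1}=2x^{p+1}+2$. Each of the four summands is a term, because $p+1=d\Delta$. ∎

So the threshold of Theorem 1.1 is within a factor $O(\log r)$ of the best one that holds for all inner degrees and all the stated fields. Its bound on the characteristic is tight up to a constant factor. The first example needs roots of unity, so it gives no lower bound over $\mathbb Q$ for $r>2$.
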